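\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,dsfont,enumitem,parskip}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathds{1}}
\newcommand{\Per}{\operatorname{P}}
\newcommand{\GPer}{\mathbb{P}}
\newcommand{\BV}{\operatorname{BV}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title{Nonlocal Caccioppoli perimeters of rough sets: Equivalence with Gagliardo perimeters and decomposability}
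\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We study the distributional nonlocal Caccioppoli perimeter on nonsmooth sets, for kernels with finite or infinite horizon $\epsilon$. Carioni, Del Grande, Iglesias and Sch\"onberger showed that it is additive on two disjoint bounded $C^1$-domains exactly when their distance is at least $2\epsilon$, and asked whether smoothness is needed. We prove this criterion for measurable sets of finite measure, provided that $\Hcal^{d-1}$-almost no density point of one set lies in the essential closure of the other. This covers arbitrary sets at positive distance, as well as a Lipschitz domain paired with an arbitrary set. It also yields a unique decomposition into indecomposable components for a large class of sets. The proof rests on a second result, which requires no regularity: the Caccioppoli and Gagliardo perimeters are comparable on sets of finite measure. In particular, $\BV^\alpha(\R^d)$ and $W^{\alpha,1}(\R^d)$ contain the same indicator functions, which settles a question of Comi and Stefani for such sets in the whole space. We also show that every nontrivial blow-up at a point of the fractional reduced boundary is a half-space.
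\end{abstract}

\section{Introduction}

A set of finite perimeter splits in a unique way into indecomposable components, which serve as its connected components in the measure-theoretic sense \cite{ACMM}. When the perimeter is replaced by a nonlocal one, distant parts of a set interact, and connectedness should be governed by the range of this interaction. We investigate this principle for nonsmooth sets. We begin by describing the two perimeters involved and what is known about them.

\textbf{Gagliardo and Caccioppoli perimeters.} Let $\rho$ be a nonnegative radial kernel on $\R^d$ and $K(z):=\rho(z)z/|z|^2$. The Gagliardo perimeter of $E\subset\R^d$, which includes the fractional perimeter of \cite{CRS}, is
\[
\GPer_\rho(E):=\int_{\R^d}\int_{\R^d}|\1_E(x+z)-\1_E(x)|\,|K(z)|\dd z\dd x .
\]
A second perimeter arises from the nonlocal gradient and divergence
\[
D_\rho u(x):=\int_{\R^d}\big(u(x+z)-u(x)\big)K(z)\dd z,\qquad
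\Div_\rho \Phi(x):=\int_{\R^d}\big(\Phi(x+z)-\Phi(x)\big)\cdot K(z)\dd z,
\]
studied for general kernels in \cite{BMS}. The nonlocal Caccioppoli perimeter is
\[
\Per_\rho(E):=\sup\left\{\int_E\Div_\rho\Phi\dd x\,\middle|\,\Phi\in C_c^\infty(\R^d;\R^d),\ \|\Phi\|_{L^\infty}\leq1\right\},
\]
that is, the total variation of the distribution $D_\rho\1_E$. It was introduced in \cite{CS19} for the fractional kernel $\rho=c_{d,\alpha}|\cdot|^{1-d-\alpha}$ with $\alpha\in(0,1)$, in which case we write $\Per_\alpha$ and $D^\alpha$, and in \cite{CDIS} for general kernels.

One always has $\Per_\rho\leq\GPer_\rho$. For functions the reverse inequality fails, since $W^{\alpha,1}(\R^d)$ is strictly contained in the space $\BV^\alpha(\R^d)$ of integrable functions whose fractional gradient is a finite measure \cite{CS19}. Comi and Stefani ask in \cite[Section~1.1]{CS24} whether the two notions also differ on sets. The blow-ups of sets with finite $\Per_\alpha$ are only partly understood as well. The nontrivial ones are known to be half-spaces if their one-dimensional profile has finite perimeter \cite[Theorem~1.7]{CS24}, or, at almost every point, if they have locally finite perimeter \cite[Theorem~1.2]{Ste}.

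\textbf{Decomposability and the horizon.} A set $E$ with $\Per_\rho(E)<\infty$ is called $\Per_\rho$-decomposable if it has a partition $\{E_1,E_2\}$ into sets of positive measure with
\begin{equation}\label{eq:additive}
\Per_\rho(E)=\Per_\rho(E_1)+\Per_\rho(E_2).
\end{equation}
Suppose that $\rho$ has support $\overline{B_\epsilon}$. Carioni, Del Grande, Iglesias and Sch\"onberger proved that the analogue of \eqref{eq:additive} for $\GPer_\rho$ holds exactly when the essential distance $\dist^e(E_1,E_2)$ is at least $\epsilon$, and derived a decomposition theorem \cite[Proposition~2.2 and Theorem~2.9]{CDIS}. For $\Per_\rho$ they found the threshold $2\epsilon$, assuming that \emph{both $E_1$ and $E_2$ are bounded $C^1$-domains} \cite[Theorem~4.15]{CDIS}, and they ask whether this assumption can be removed \cite[Remark~4.16]{CDIS}. The restriction matters even for smooth $E$, because the definition of decomposability allows arbitrary partitions. To our knowledge, no decomposition theorem for $\Per_\rho$ has been available.

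\textbf{Roadmap of the paper and main results.} Section~\ref{sec:rigidity} introduces our kernels, which include those of \cite[Theorem~4.15]{CDIS} and the fractional ones. There we prove that, for infinite horizon, a nontrivial set whose nonlocal gradient has constant direction is a half-space (Theorem~\ref{thm:rigidity}). This removes the additional hypotheses from the blow-up results quoted above.

In Section~\ref{sec:equiv} we show that, for finite horizon and fractional kernels,
\[
\Per_\rho(E)\leq\GPer_\rho(E)\leq C\Per_\rho(E)\qquad\text{for all measurable $E$ with $|E|<\infty$,}
\]
see Theorem~\ref{thm:equiv}. In particular, $D_\rho\1_E$ has no singular part. The strategy is that of quantitative differentiation, as in \cite{CKN}: a telescoping sum shows that the gradient has almost constant direction at most locations and scales, and rigidity turns this into flatness.

Section~\ref{sec:dec} contains the main result, Theorem~\ref{thm:main}. For disjoint measurable sets of finite positive measure and finite $\Per_\rho$-perimeter, \eqref{eq:additive} is equivalent to $\dist^e(E_1,E_2)\geq2\epsilon$ as soon as
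\begin{equation}\label{eq:hyp}
\Hcal^{d-1}\big(E_1^{(1)}\cap S(E_2)\big)=0.
\end{equation}
Here $E_1^{(1)}$ is the set of density points of $E_1$, and $S(E_2)$ is the essential closure of $E_2$. Condition \eqref{eq:hyp} holds for all pairs at positive distance. It also holds if $E_1$ is a Lipschitz domain, whatever $E_2$ is. Like the proof in \cite{CDIS}, ours exploits the sign of $\Div D_\rho\1_{E_2}$ away from $E_2$. Since no boundary normal is available, we replace the divergence theorem by a study of the flow of $D_\rho\1_{E_2}$.

Finally, suppose that $\Hcal^{d-1}$-almost every density point of $E$ is an essentially interior point. Theorem~\ref{thm:decomp} then characterizes \eqref{eq:additive} for \emph{all} measurable partitions, and shows that the $2\epsilon$-connected components form the unique decomposition of $E$ into $\Per_\rho$-indecomposable sets. We do not settle the question of \cite{CDIS} for pairs that violate \eqref{eq:hyp} in both orders, see Remark~\ref{rem:open}.

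\textbf{Summary of the notations.}
\begin{itemize}[itemsep=0pt]
\item $B_r(x)$: open ball, with $B_r:=B_r(0)$.
\item $F^{(1)}$, $F^{(0)}$: points at which $F$ has density $1$ and $0$.
\item $S(F)$: essential closure, the set of $x$ with $|F\cap B_r(x)|>0$ for all $r>0$.
\item $F^\circ:=\R^d\setminus S(F^c)$: essential interior.
\item $\dist^e(F,F'):=\dist(S(F),S(F'))$: essential distance.
\item $\Ecal$: the family consisting of $\emptyset$, $\R^d$ and all half-spaces, up to null sets.
\item $\Gamma_t$: centered Gaussian density with covariance $t^2\operatorname{Id}$.
\item $C,c$: positive constants depending only on $d$ and $\rho$, unless indicated otherwise.
\end{itemize}

\section{Blow-ups and rigidity for nonlocal gradients}\label{sec:rigidity}

\subsection{Admissible kernels}

For $\rho=\overline\rho(|\cdot|)$ we set $f(r):=r^{d-2}\overline\rho(r)$ and $\omega(r):=rf(r)$. Then
\[
K(z)=f(|z|)\frac{z}{|z|^d},\qquad |K(z)|=\frac{\omega(|z|)}{|z|^d},\qquad k(z):=-\Div K(z)=-\frac{f'(|z|)}{|z|^{d-1}}\qquad(z\neq0).
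\]

\begin{defi}[Admissible kernel]
The kernel $\rho$ is admissible with horizon $\epsilon\in(0,\infty]$ if $f$ is smooth on $(0,\infty)$ and there are $\eta\in(0,\epsilon]$, $\nu>0$, $\Lambda\geq1$, $0<\sigma\leq\gamma<1$ and constants $C_j$ such that:
\begin{enumerate}[label=(A\arabic*),itemsep=0pt]
\item\label{A1} $f$ is positive and strictly decreasing on $(0,\epsilon)$ and vanishes on $[\epsilon,\infty)$, and $\eta=\infty$ if $\epsilon=\infty$;
\item\label{A2} $\nu f(r)\leq-rf'(r)$ and $|f^{(j)}(r)|\leq C_jr^{-j}f(r)$ for $0<r<\eta$ and $j\geq1$;
\item\label{A3} $\Lambda^{-1}(t/s)^\sigma\leq\omega(s)/\omega(t)\leq\Lambda(t/s)^\gamma$ for $0<s\leq t<\eta$.
\end{enumerate}
\end{defi}

For $\epsilon<\infty$ these are the assumptions of \cite[Section~4.2]{CDIS}, namely (H1)--(H4) together with strict monotonicity. The fractional kernel is admissible with $\epsilon=\infty$ and $\omega(r)=c_{d,\alpha}r^{-\alpha}$. From now on $\rho$ is admissible.

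The function $|K|$ is radially nonincreasing, $k\geq0$, and $\omega(r)\to\infty$ as $r\to0$. Moreover, \ref{A2} and \ref{A3} give
\begin{equation}\label{eq:kernel}
k(z)\geq\nu\frac{\omega(|z|)}{|z|^{d+1}}\quad\text{on }B_\eta,\qquad
\int_{\R^d}\min\Big\{1,\frac{|z|}{r}\Big\}|K(z)|\dd z\leq C\omega(r)\quad\text{for }r<\eta/2.
\end{equation}
Consequently, if $\chi\in W^{1,1}(\R^d)$ and $\chi_r:=\chi((\cdot-x)/r)$ with $r<\eta/2$, then
\begin{equation}\label{eq:cutoff}
\|D_\rho\chi_r\|_{L^1}\leq\int_{\R^d}\|\chi_r(\cdot+z)-\chi_r\|_{L^1}|K(z)|\dd z\leq C_\chi r^d\omega(r).
\end{equation}
For $u\in L^\infty(\R^d)$, the distribution $D_\rho u$ is defined by $\langle D_\rho u,\Phi\rangle:=-\int u\Div_\rho\Phi\dd x$, and it commutes with mollification. Testing with a cut-off function and using \eqref{eq:cutoff}, we see that for $0\leq u\leq1$, a unit vector $e$ and $r<\eta/2$,
\begin{equation}\label{eq:cone}
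|D_\rho u|\leq2\,e\cdot D_\rho u\ \text{ as measures on }B_{2r}(x)\quad\Longrightarrow\quad|D_\rho u|(B_r(x))\leq Cr^d\omega(r).
\end{equation}

The potential $Q(z):=\int_{|z|}^\infty f(s)s^{1-d}\dd s$ satisfies $\nabla Q=-K$, and $D_\rho\phi=Q*\nabla\phi$ for test functions $\phi$ \cite[Proposition~2.6]{BMS}. Hence $\partial_i(D_\rho u)_j=\partial_j(D_\rho u)_i$ for all bounded $u$. If $w$ is smooth with bounded first and second derivatives, then
\begin{equation}\label{eq:L}
Lw(x):=\Div_\rho\nabla w(x)=\frac12\int_{\R^d}\big(w(x+z)+w(x-z)-2w(x)\big)k(z)\dd z .
\end{equation}
To see this, write $\nabla w(x+z)-\nabla w(x)=\nabla_z[w(x+z)-w(x)-\nabla w(x)\cdot z]$ and integrate by parts in $z$. The boundary terms vanish because $r\omega(r)\to0$ as $r\to0$ and $\omega(r)\to0$ as $r\to\infty$. Note also that $\min\{|z|,|z|^2\}k(z)$ is integrable.

\subsection{Translation estimates and compactness}

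\begin{lemma}\label{le:translation}
Let $w\in L^1(\R^d;[0,1])$ be such that $D_\rho w$ is a finite measure. Then
\[
\|w(\cdot+h)-w\|_{L^2}^2\leq\frac{C}{\omega(r)}|D_\rho w|(\R^d)\qquad\text{for }|h|\leq r<\eta/2.
\]
\end{lemma}
\begin{proof}
By \eqref{eq:L}, the Fourier symbol of $-L$ is $\psi(\xi)=\int(1-\cos(2\pi\xi\cdot z))k(z)\dd z\geq0$. For $|\xi|\leq1/(2r)$, \eqref{eq:kernel} and \ref{A3} yield
\[
\psi(\xi)\geq c|\xi|^2\int_{B_r}|z|^2k(z)\dd z\geq c|\xi|^2r\omega(r).
\]
Since $w\in L^1$, a cut-off argument allows us to test $D_\rho w$ with the bounded Lipschitz field $\nabla(\Gamma_r*w)$. This gives
\[
\int\psi\,\widehat{\Gamma}_r|\widehat w|^2\dd\xi=-\int w\,L(\Gamma_r*w)\dd x=\int\nabla(\Gamma_r*w)\cdot\mathrm{d}D_\rho w\leq\frac Cr|D_\rho w|(\R^d).
\]
Therefore $I(r):=r^2\int_{|\xi|\leq1/(2r)}|\xi|^2|\widehat w|^2\dd\xi\leq C|D_\rho w|(\R^d)/\omega(r)$. A dyadic splitting of the frequencies shows that
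\[
\|w(\cdot+h)-w\|_{L^2}^2\leq C\int\min\{1,r^2|\xi|^2\}|\widehat w|^2\dd\xi\leq C\sum_{i\geq0}I(2^{-i}r).
\]
The claim follows from $\omega(2^{-i}r)\geq\Lambda^{-1}2^{\sigma i}\omega(r)$.
\end{proof}

\begin{lemma}[Blow-up]\label{le:blowup}
Let $u_j:\R^d\to[0,1]$ be measurable, $x_j\in\R^d$ and $r_j\to0$. Define
\[
\widetilde u_j:=u_j(x_j+r_j\,\cdot),\qquad\widetilde\mu_j(A):=\frac{D_\rho u_j(x_j+r_jA)}{r_j^d\omega(r_j)}.
\]
Assume that for every $R>0$, $\widetilde\mu_j$ is a measure on $B_R$ for large $j$ and $\limsup_j|\widetilde\mu_j|(B_R)<\infty$. Then there is an admissible kernel $\rho_\infty$ with infinite horizon such that, along a subsequence, $\widetilde u_j\to u_\infty$ in $L^1_{\rm loc}(\R^d)$ and $\widetilde\mu_j\to D_{\rho_\infty}u_\infty$ locally weak*.
\end{lemma}
\begin{proof}
Fix $R\geq1$ and $\chi\in C_c^\infty(B_2;[0,1])$ with $\chi=1$ on $B_1$, and let $\chi_j:=\chi((\cdot-x_j)/(Rr_j))$. The product rule
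\[
D_\rho(\chi_ju_j)=\chi_jD_\rho u_j+\int_{\R^d}u_j(\cdot+z)\big(\chi_j(\cdot+z)-\chi_j\big)K(z)\dd z
\]
and \eqref{eq:cutoff} give $|D_\rho(\chi_ju_j)|(\R^d)\leq C'r_j^d\omega(r_j)$ for large $j$, with $C'$ independent of $j$. By Lemma~\ref{le:translation}, the functions $w_j:=\chi(\cdot/R)\widetilde u_j$ satisfy
\[
\|w_j(\cdot+h)-w_j\|^2_{L^2}\leq CC'\frac{\omega(r_j)}{\omega(|h|r_j)}\leq CC'|h|^\sigma\qquad\text{for }|h|\leq1.
\]
The Fr\'echet--Kolmogorov criterion and a diagonal argument provide $u_\infty$.

A change of variables shows that $\widetilde\mu_j=D_{\rho_j}\widetilde u_j$, where $\rho_j$ is the kernel with profile $f_j(s):=f(r_js)/f(r_j)$. By \ref{A2} and \ref{A3}, a subsequence of $(f_j)_j$ converges in $C^\infty_{\rm loc}((0,\infty))$. The limit satisfies \ref{A1}--\ref{A3} with $\eta=\epsilon=\infty$, and defines $\rho_\infty$. Furthermore,
\[
sf_j(s)\leq C\max\{s^{-\gamma},s^{-\sigma}\}\qquad\text{for all }s>0.
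\]
For $r_js<\eta$ this is \ref{A3}. For $\eta\leq r_js\leq\epsilon<\infty$ it follows from $\omega(r_js)\leq C$ and $\omega(r_j)\geq cr_j^{-\sigma}\geq cs^\sigma$. By dominated convergence, $\Div_{\rho_j}\Phi\to\Div_{\rho_\infty}\Phi$ in $L^1(\R^d)$ for every test field $\Phi$. Thus $\widetilde\mu_j\to D_{\rho_\infty}u_\infty$ as distributions, and hence locally weak*.
\end{proof}

\subsection{Sets whose nonlocal gradient has constant direction}

In the fractional case, the first step of the next proof is \cite[Proposition~1.8]{CS24}. The second step uses the observation, familiar from viscosity solutions \cite{CaSi}, that the integral \eqref{eq:L} converges absolutely where a subsolution is touched from above.

\begin{thm}[Rigidity]\label{thm:rigidity}
Let $\epsilon=\infty$ and let $F\subset\R^d$ be measurable with $D_\rho\1_F=e\lambda$, where $e$ is a unit vector and $\lambda$ a nonnegative Radon measure. Then, up to a null set, $F$ is $\emptyset$, $\R^d$ or a half-space $\{x\cdot e>c_0\}$.
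\end{thm}
\begin{proof}
We may take $e=e_d$.

\textit{Step 1: $\1_F$ depends only on $x_d$.} Let $v$ be a mollification of $\1_F$ and $i<d$. Since $D_\rho v$ is curl-free, $L\partial_iv=\Delta(D_\rho v)_i=0$. Choose $x_n$ with $\partial_iv(x_n)\to M:=\sup\partial_iv$. All derivatives of $v$ are bounded, so a subsequence of $v(x_n+\cdot)$ converges in $C^\infty_{\rm loc}$ to some $\overline v:\R^d\to[0,1]$. The function $\partial_i\overline v$ attains its maximum $M$ at $0$, and $L\partial_i\overline v(0)=0$ by dominated convergence. As $k>0$ everywhere, \eqref{eq:L} forces $\partial_i\overline v\equiv M$. Since $\overline v$ is bounded, $M=0$. The infimum is treated in the same way, so $\partial_iv=0$.

\textit{Step 2: monotonicity.} Write $\1_F(x)=u(x_d)$ and let $W$ be a primitive of $u-\frac12$. Suppose that $u$ is not a.e.\ nondecreasing. Then there are Lebesgue points $s_1<s_2$ with $W'(s_1)=\frac12$ and $W'(s_2)=-\frac12$, so $W$ has a local maximum in $(s_1,s_2)$. After translating and adding a constant, $W\leq W(0)=0$ on $[-2\delta,2\delta]$ for some $\delta>0$.

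Regard $W$ as a function on $\R^d$ and let $W_\tau:=\phi_\tau*W$ with standard mollifiers $\phi_\tau$. Then $LW_\tau=e\cdot D_\rho(\phi_\tau*\1_F)=\phi_\tau*\lambda\geq0$. Let $s_\tau$ maximize $W_\tau(s)-s^2$ on $[-2\delta,2\delta]$, so that $s_\tau\to0$ as $\tau\to0$. For small $\tau$, the second difference
\[
q_\tau(h):=W_\tau(s_\tau+h)+W_\tau(s_\tau-h)-2W_\tau(s_\tau)
\]
satisfies $q_\tau(h)\leq2h^2$ for $|h|\leq\delta$, and $|q_\tau(h)|\leq|h|$ for all $h$. From $\int q_\tau(z_d)k(z)\dd z\geq0$ we obtain
\[
\int_{B_\delta}\big(2z_d^2-q_\tau(z_d)\big)k(z)\dd z\leq\int_{B_\delta}2|z|^2k(z)\dd z+\int_{B_\delta^c}|z|k(z)\dd z<\infty .
\]
The integrand on the left is nonnegative, so Fatou's lemma gives $\int_{B_\delta}|W(z_d)|k(z)\dd z<\infty$. By \eqref{eq:kernel}, it follows that $r^{-d-1}\int_{B_r}|W(z_d)|\dd z\to0$ as $r\to0$. In other words, $y\mapsto W(ry_d)/r$ tends to $0$ in $L^1(B_1)$. Differentiating, we find that $\1_F(r\,\cdot)\to\frac12$ as distributions on $B_1$.

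On the other hand, by \eqref{eq:cone} and Lemma~\ref{le:blowup}, these indicator functions converge in $L^1(B_1)$ along a sequence $r_j\to0$. The limit takes only the values $0$ and $1$, which is a contradiction.
\end{proof}

\begin{rem}
Suppose that $D^\alpha\1_E$ is a Radon measure and that $x$ lies in the fractional reduced boundary of $E$, with fractional normal $\nu_E^\alpha(x)$. By \cite[Theorem~5.8 and Proposition~5.9]{CS19}, every $L^1_{\rm loc}$-limit $F$ of $(E-x)/r$ as $r\to0$ satisfies $D^\alpha\1_F=\nu^\alpha_E(x)|D^\alpha\1_F|$. Hence, at \emph{every} such point, \emph{every} nontrivial blow-up is a half-space with inner normal $\nu_E^\alpha(x)$. This answers the question raised after \cite[Theorem~1.2]{Ste}.
\end{rem}

\section{Equivalence of Caccioppoli and Gagliardo perimeters}\label{sec:equiv}

Let $|E|<\infty$ and $\Per_\rho(E)<\infty$, and write $u:=\1_E$ and $\mu_t:=\Gamma_t*D_\rho u$. For $0<s<t<\eta/2$ we define
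\[
\Theta_{t,s}:=\frac{\Gamma_{\sqrt{t^2-s^2}}*|\mu_s|-|\mu_t|}{\omega(t)}+\Gamma_t*|u-\Gamma_s*u| .
\]
Both terms are nonnegative, since $\mu_t=\Gamma_{\sqrt{t^2-s^2}}*\mu_s$. The first measures how much the direction of $\mu_s$ varies at scale $t$. The second detects mixing of $E$ and $E^c$ below scale $s$. We have
\begin{equation}\label{eq:Theta}
\int_{\R^d}\Theta_{t,s}\dd x=\frac{\|\mu_s\|_{L^1}-\|\mu_t\|_{L^1}}{\omega(t)}+\|u-\Gamma_s*u\|_{L^1}.
\end{equation}

\begin{lemma}\label{le:flat}
For every $\kappa>0$ there is $\delta\in(0,\min\{1,\eta/8\})$, independent of $E$, with the following property. If $t\leq\delta$, $s\leq\delta t$ and $\Theta_{t,s}(x)\leq\delta$, then $|(E\Delta F)\cap B_{4t}(x)|\leq\kappa t^d$ for some $F\in\Ecal$.
\end{lemma}
\begin{proof}
Otherwise, there are sets $E_j$, points $x_j$ and scales with $t_j\to0$, $s_j/t_j\to0$ and $\Theta_{t_j,s_j}(x_j)\to0$ for which the conclusion fails. Below, $\mu_s$ is the one associated with $E_j$. Put
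\[
h_j:=\mu_{s_j}(x_j+t_j\,\cdot)/\omega(t_j),\qquad\tau_j:=(1-s_j^2/t_j^2)^{1/2}\to1,
\]
and choose unit vectors $e_j$ with $e_j\cdot\mu_{t_j}(x_j)=|\mu_{t_j}(x_j)|$. We may assume that $e_j\to e$. By \eqref{eq:cutoff}, $|\mu_{t}|\leq\|D_\rho\Gamma_t\|_{L^1}\leq C\omega(t)$. The first term of $\Theta$ therefore gives
\[
\int(|h_j|-e_j\cdot h_j)\Gamma_{\tau_j}\dd y\to0\qquad\text{and}\qquad\limsup_j\int|h_j|\Gamma_{\tau_j}\dd y\leq C.
\]
Thus Lemma~\ref{le:blowup} applies to $u_j:=\Gamma_{s_j}*\1_{E_j}$ and $r_j:=t_j$, with $\widetilde\mu_j=h_j\dd y$.

The second term of $\Theta$ shows that $\1_{(E_j-x_j)/t_j}$ has the same $L^1_{\rm loc}$-limit as $\widetilde u_j$, so this limit is an indicator function $\1_F$. Since $\big|h_j-|h_j|e_j\big|^2=2|h_j|(|h_j|-e_j\cdot h_j)$, the Cauchy--Schwarz inequality yields $h_j-|h_j|e_j\to0$ in $L^1_{\rm loc}$. Hence $D_{\rho_\infty}\1_F$ is $e$ times a nonnegative measure, and $F\in\Ecal$ by Theorem~\ref{thm:rigidity}. So the conclusion holds for large $j$, a contradiction.
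\end{proof}

\begin{thm}[Equivalence of the perimeters]\label{thm:equiv}
Let $\rho$ have finite horizon or be a fractional kernel. Then every measurable $E\subset\R^d$ with $|E|<\infty$ satisfies
\[
\Per_\rho(E)\leq\GPer_\rho(E)\leq C\Per_\rho(E).
\]
For the other admissible kernels, the same holds with $C(\Per_\rho(E)+|E|)$ on the right. In all cases, $D_\rho\1_E\in L^1(\R^d;\R^d)$ whenever $|E|+\Per_\rho(E)<\infty$.
\end{thm}
\begin{proof}
If $\GPer_\rho(E)<\infty$, the integral $\int(u(\cdot+z)-u)K(z)\dd z$ converges absolutely in $L^1$, and it represents $D_\rho u$ by Fubini's theorem. This proves the first inequality and reduces the last assertion to the second inequality. Assume from now on that $P:=\Per_\rho(E)<\infty$.

\textit{Step 1: boundary layers.} Let $M(t):=\sup_{|h|\leq t}\|u(\cdot+h)-u\|_{L^1}$, so that $M(\lambda t)\leq(1+\lambda)M(t)$ for $\lambda>0$. With $t_j:=2^{-j}$ and $\delta_0:=4^{-d-1}$, define
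\[
A_j:=\left\{y\in\R^d\,\middle|\,\delta_0\leq\frac{|E\cap B_{t_j}(y)|}{|B_{t_j}|}\leq1-\delta_0\right\},\qquad a_j:=\omega(t_j)|A_j|.
\]
On $A_j$, the function $u$ differs from its average over the ball of radius $t_j$ by at least $\delta_0$, so $\delta_0|A_j|\leq M(t_j)$. For indicator functions, $\|u(\cdot+h)-u\|_{L^1}=\|u(\cdot+h)-u\|_{L^2}^2$. Lemma~\ref{le:translation} thus gives
\begin{equation}\label{eq:weak}
\omega(t_j)M(t_j)\leq CP\quad\text{and}\quad a_j\leq C_0P\qquad\text{whenever }t_j<\eta/2.
\end{equation}
Conversely, we claim that
\begin{equation}\label{eq:Mbound}
M(t_j)\leq4\sum_{i\geq j}|A_i|.
\end{equation}
Call a ball empty if the density of $E$ in it is below $\delta_0$, and full if it is above $1-\delta_0$. Since $2^d\delta_0<1-\delta_0$, an empty ball contains no full ball of half its radius, and vice versa. Let $y,y'$ be Lebesgue points of $u$ outside $\bigcup_{i\geq j}A_i$ with $|y-y'|\leq t_{j+1}$. Then the balls $B_{t_i}(y)$ and $B_{t_{i+1}}(y')$, $i\geq j$, are all empty or all full, so $u(y)=u(y')$. Hence $M(t_{j+1})\leq2\sum_{i\geq j}|A_i|$, and \eqref{eq:Mbound} follows from $M(t_j)\leq2M(t_{j+1})$.

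\textit{Step 2: a recursion between scales.} Let $m\geq1$ be an integer, to be fixed below, and let $\delta$ be given by Lemma~\ref{le:flat} for $\kappa:=\frac12\delta_02^{-md}|B_1|$. Choose $j_0$ with $t_{j_0}\leq\delta$, and let $n$ be any integer with $2^{-n}\leq\delta$. For $j\geq j_0$, set $Y_j:=\{\Theta_{t_j,t_{j+n}}>\delta\}$.

Let $x\notin Y_j$. There is $F\in\Ecal$ with $|(E\Delta F)\cap B_{4t_j}(x)|\leq\frac12\delta_0|B_{t_{j+m}}|$. If $y\in A_{j+m}\cap B_{t_j}(x)$, then both $F$ and $F^c$ have positive measure in $B_{t_{j+m}}(y)$. So $F$ is a half-space whose boundary meets this ball. Consequently,
\[
|A_{j+m}\cap B_{t_j}(x)|\leq C_d2^{-m}|B_{t_j}|,
\]
with $C_d$ depending only on $d$. Moreover, if such a $y$ exists, then $\partial F$ meets $B_{2t_j}(x)$, so both $F$ and $F^c$ contain a ball of radius $t_j$ inside $B_{4t_j}(x)$. The densities of $E$ and $E^c$ in $B_{4t_j}(x)$ are then at least $4^{-d}-\delta_0\geq\delta_0$, that is, $x\in A_{j-2}$. Integrating over $x$, we obtain
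\[
|A_{j+m}|=\int_{\R^d}\frac{|A_{j+m}\cap B_{t_j}(x)|}{|B_{t_j}|}\dd x\leq C_d2^{-m}|A_{j-2}|+|Y_j|.
\]
Since $\gamma<1$, we can now fix $m$ such that $C_d\Lambda2^{\gamma(m+2)-m}\leq\frac14$. This also fixes $\delta$ and $j_0$. By \ref{A3},
\[
a_{j+m}\leq\tfrac14a_{j-2}+\Lambda2^{\gamma m}\omega(t_j)|Y_j|.
\]
We estimate $|Y_j|$ with Chebyshev's inequality and \eqref{eq:Theta}. For the last term in \eqref{eq:Theta} we use $\|u-\Gamma_s*u\|_{L^1}\leq\int\Gamma_s(z)(1+|z|/s)M(s)\dd z\leq CM(s)$, followed by \eqref{eq:Mbound} and \ref{A3}. With $V_j:=\|\mu_{t_j}\|_{L^1}\in[0,P]$, we arrive at
\begin{equation}\label{eq:recursion}
a_{j+m}\leq\frac14a_{j-2}+C_1(V_{j+n}-V_j)+C_1\sum_{l\geq n}2^{-\sigma l}a_{j+l}\qquad\text{for }j\geq j_0,
\end{equation}
where $C_1$ does not depend on $n$. We fix $n$ so large that also $C_1\sum_{l\geq n}2^{-\sigma l}\leq\frac14$.

\textit{Step 3: summation.} Let $\Sigma_J:=\sum_{j=j_0}^Ja_j$, which is finite by \eqref{eq:weak}. For $l\geq-2$, \eqref{eq:weak} also shows that $\sum_{j=j_0}^Ja_{j+l}$ differs from $\Sigma_J$ by at most $|l|C_0P$. The differences $V_{j+n}-V_j$ telescope, and their sum is at most $nP$. Summing \eqref{eq:recursion} over $j_0\leq j\leq J$ therefore gives $\Sigma_J\leq\frac12\Sigma_J+CP$, with $C$ independent of $J$. Hence $\sum_{j\geq j_0}a_j\leq CP$. By \eqref{eq:Mbound} and \ref{A3},
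\[
\int_{|z|\leq t_{j_0}}\|u(\cdot+z)-u\|_{L^1}|K(z)|\dd z\leq C\sum_{j\geq j_0}\omega(t_j)M(t_j)\leq C\sum_{j\geq j_0}\sum_{l\geq0}2^{-\sigma l}a_{j+l}\leq CP.
\]
The integral over $|z|>t_{j_0}$ is always at most $C|E|$. If $\epsilon<\infty$, it is also at most $CM(\epsilon)\leq CM(t_{j_0})\leq CP$, by \eqref{eq:weak}. Finally, for a fractional kernel both perimeters are homogeneous of degree $d-\alpha$. Applying $\GPer_\rho\leq C(\Per_\rho+|\cdot|)$ to $\lambda E$ and letting $\lambda\to0$ removes the volume term.
\end{proof}

\section{Decomposability for the nonlocal Caccioppoli perimeter}\label{sec:dec}

\subsection{Local properties of the nonlocal gradient of a set}

The first lemma replaces the boundary regularity assumed in \cite{CDIS}.

\begin{lemma}\label{le:local}
Let $F$ be measurable and let $D_\rho\1_F$ be a Radon measure on an open set $U$.
\begin{itemize}[itemsep=0pt]
\item[(i)] If $D_\rho\1_F=n|D_\rho\1_F|$ on $U$ for a continuous unit vector field $n$, then $F^{(1)}\cap U\subset F^\circ$.
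\item[(ii)] If $D_\rho\1_F\in L^\infty_{\rm loc}(U;\R^d)$, then $U\cap S(F)\cap S(F^c)=\emptyset$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Suppose that $x_0\in F^{(1)}\cap U$ does not lie in $F^\circ$, and write $\theta(y,r):=|B_r(y)\setminus F|/|B_r|$. There are points $y_j\in F^{(0)}$ with $0<r_j:=|y_j-x_0|\to0$, and they satisfy $\theta(y_j,r_j)\leq2^d\theta(x_0,2r_j)\to0$. Since $\theta(y_j,r)\to1$ as $r\to0$, for large $j$ there is a largest $s_j<r_j$ with $\theta(y_j,s_j)=\frac14$. Then $\theta(y_j,\cdot)\leq\frac14$ on $[s_j,r_j]$. Moreover, $s_j/r_j\to0$ because $\theta(y_j,r_j)\geq\frac14(s_j/r_j)^d$.

By \eqref{eq:cone} and the continuity of $n$, Lemma~\ref{le:blowup} applies at the points $y_j$ and scales $s_j$. The limit set $F_\infty$ has a nonlocal gradient of constant direction $n(x_0)$, so $F_\infty\in\Ecal$ by Theorem~\ref{thm:rigidity}. Its complement has density $\frac14$ in $B_1$, so $F_\infty$ is a half-space. But the complement also has density at most $\frac14$ in every $B_R$ with $R\geq1$, which is impossible.

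(ii) Let $x_0\in U\cap S(F)\cap S(F^c)$. Moving a small ball from a point of $F^{(1)}$ to a point of $F^{(0)}$, both close to $x_0$, we find $x_j\to x_0$ and $r_j\to0$ with $|F\cap B_{r_j}(x_j)|=\frac12|B_{r_j}|$. In Lemma~\ref{le:blowup} we have $|\widetilde\mu_j|(B_R)\to0$, because $\omega(r_j)\to\infty$. The limit set thus has zero nonlocal gradient. By Theorem~\ref{thm:rigidity}, applied with both $e$ and $-e$, it is $\emptyset$ or $\R^d$. This contradicts the choice of the balls.
\end{proof}

For a measurable set $F$, we introduce
\[
b_F(x):=\int_FK(y-x)\dd y,\qquad p_F(x):=\int_F|K(y-x)|\dd y,\qquad g_F(x):=\int_Fk(y-x)\dd y,
\]
where $p_F$ and $g_F$ are defined on all of $\R^d$ with values in $[0,\infty]$. Outside $S(F)$, the field $b_F$ is smooth and, as in \cite[Lemma~4.13]{CDIS},
\begin{equation}\label{eq:div}
D_\rho\1_F=-D_\rho\1_{F^c}=b_F,\qquad\Div b_F=g_F\geq0.
\end{equation}
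The divergence in fact controls all first derivatives, in the following two-point form.

\begin{lemma}\label{le:twopoint}
For every measurable $F$ and all $x,x'\notin S(F)$,
\[
|b_F(x)-b_F(x')|+|p_F(x)-p_F(x')|\leq C|x-x'|\big(1+g_F(x)+g_F(x')\big).
\]
\end{lemma}
\begin{proof}
Let $k_*:=k$ if $\epsilon=\infty$, and $k_*:=k+\1_{B_\epsilon}$ otherwise. It suffices to show that
\[
|K(z)-K(z')|\leq C|z-z'|k_*(z)\qquad\text{for }0<|z|\leq|z'|,
\]
since we can then integrate over $y\in F$ with $\{z,z'\}=\{y-x,y-x'\}$. We may assume $|z|<\epsilon$. For $|w|\geq|z|$ we have
\[
|K(w)|\leq C|z|k_*(z)\qquad\text{and}\qquad|\nabla K(w)|\leq Ck_*(z).
\]
For $|w|<\eta$ this follows from \ref{A2}, \eqref{eq:kernel} and the monotonicity of $f$. For $|w|\geq\eta$ it follows from the boundedness of $K(w)/|w|$ and $\nabla K(w)$, together with $|K(w)|\leq|K(z)|$. If $|z-z'|\geq|z|$, the first bound gives the claim. Otherwise, $z$ and $z'$ are joined within $\{|w|\geq|z|\}$ by a curve of length at most $C|z-z'|$, and we use the second bound.
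\end{proof}

We also record a consequence of \eqref{eq:div} for $\epsilon<\infty$. The field $b_F$ vanishes outside the open set $N(F):=\{x\,|\,\dist(x,S(F))<\epsilon\}$. If $\dist^e(F,F')\geq2\epsilon$, then $N(F)$ and $N(F')$ are disjoint. Hence, whenever $\Per_\rho(F\cup F')<\infty$,
\begin{equation}\label{eq:far}
D_\rho\1_F=\1_{N(F)}D_\rho\1_{F\cup F'}\qquad\text{and}\qquad\Per_\rho(F\cup F')=\Per_\rho(F)+\Per_\rho(F').
\end{equation}

\subsection{Characterization of additivity}

We now prove the main result. The comparison of two trajectories in Step~3 follows the method of Crippa and De Lellis \cite{CDL}, with Lemma~\ref{le:twopoint} in place of their maximal function estimate.

\begin{thm}\label{thm:main}
Let $\rho$ be admissible with horizon $\epsilon\in(0,\infty]$. Let $E_1,E_2$ be disjoint measurable sets of finite positive measure with $\Per_\rho(E_1),\Per_\rho(E_2)<\infty$, and assume that
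\[
\Hcal^{d-1}\big(E_1^{(1)}\cap S(E_2)\big)=0.
\]
Then $\Per_\rho(E_1\cup E_2)=\Per_\rho(E_1)+\Per_\rho(E_2)$ if and only if $\dist^e(E_1,E_2)\geq2\epsilon$. In particular, equality never holds if $\epsilon=\infty$.
\end{thm}
\begin{proof}
\textit{Sufficiency.} This is \eqref{eq:far}.

\textit{Necessity.} By Theorem~\ref{thm:equiv}, $a:=D_\rho\1_{E_1}$ and $b:=D_\rho\1_{E_2}$ are integrable functions. Additivity means that $\int|a+b|=\int|a|+\int|b|$, so
\begin{equation}\label{eq:parallel}
a\cdot b=|a||b|\qquad\text{a.e.\ in }\R^d.
\end{equation}
Write $Z:=E_1^{(1)}\cap S(E_2)$, $G:=E_1^\circ$, $p:=p_{E_1^c}$, $g:=g_{E_1^c}$ and $g_2:=g_{E_2}$. We use the smooth representatives $b=b_{E_2}$ outside $S(E_2)$ and $a=-b_{E_1^c}$ on $G$. Since $E_2\subset E_1^c$, the open set $G$ does not meet $S(E_2)$. By \eqref{eq:div},
\[
\Div a=-g,\qquad0\leq\Div b=g_2\leq g,\qquad|b|\leq p\qquad\text{on }G.
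\]

\textit{Step 1: if $z\in E_1^{(1)}\setminus S(E_2)$ and $b(z)\neq0$, then $z\in G$.} Near $z$, the field $n:=b/|b|$ is continuous, and $a=n|a|$ a.e.\ by \eqref{eq:parallel}. So Lemma~\ref{le:local}\,(i) applies.

\textit{Step 2: $g$ is integrable along the flow of $b$.} Let $G':=\{x\in G\,|\,b(x)\neq0\}$. By \eqref{eq:parallel}, $a=\lambda b$ on $G'$ for a smooth function $\lambda\geq0$. For $x\in G'$, let $X_t(x)$, $0\leq t<T(x)$, be the maximal solution in $G$ of $\partial_tX_t=b(X_t)$ with $X_0(x)=x$. By uniqueness, it stays in $G'$. The Jacobian of the flow is
\[
J_t(x)=\exp\int_0^tg_2(X_s(x))\dd s\geq1,
\]
and we have
\[
\frac{\mathrm d}{\mathrm dt}\big(\lambda(X_t)J_t\big)=J_t\,\Div(\lambda b)(X_t)=-J_t\,g(X_t)\leq-g(X_t).
\]
Since $\lambda\geq0$, integration yields
\begin{equation}\label{eq:intg}
\int_0^{T(x)}g(X_t(x))\dd t\leq\lambda(x)\qquad\text{for all }x\in G'.
\end{equation}

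\textit{Step 3: $T=\infty$ a.e.\ in $G'$.} It suffices to show that, for each $M>0$,
\[
G_M:=\{x\in G'\,|\,T(x)\leq M,\ \lambda(x)\leq M,\ p(x)\leq M\}
\]
is a null set. Let $x\in G_M$. By Lemma~\ref{le:twopoint}, $t\mapsto p(X_t(x))$ is locally Lipschitz, and for a.e.\ $t$,
\[
\Big|\frac{\mathrm d}{\mathrm dt}p(X_t)\Big|\leq C\big(1+g(X_t)\big)|b(X_t)|\leq C\big(1+g(X_t)\big)p(X_t).
\]
Gr\"onwall's inequality and \eqref{eq:intg} give $|b(X_t)|\leq p(X_t)\leq C_M$. Hence $X_t(x)$ converges to a point $z(x)$ as $t\to T(x)$, and $z(x)\notin G$ by maximality.

We claim that $z:=z(x)$ lies in $Z$. Fatou's lemma gives $p(z)\leq C_M$. As $|K|$ is radially nonincreasing,
\[
r^{-d}|B_r(z)\setminus E_1|\leq p(z)/\omega(r)\to0\qquad\text{as }r\to0,
\]
so $z\in E_1^{(1)}$. Suppose that $z\notin S(E_2)$. Then $b$ is smooth near $z$, and $b(z)\neq0$ because a nonconstant trajectory cannot reach a zero of a smooth field in finite time. Step~1 would then give $z\in G$, a contradiction. This proves the claim.

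Now let $x,x'\in G_M$ with $T(x)\leq T(x')$. For $t<T(x)$, Lemma~\ref{le:twopoint} and $g_2\leq g$ imply
\[
\big|\partial_t\big(X_t(x)-X_t(x')\big)\big|\leq C\big(1+g(X_t(x))+g(X_t(x'))\big)|X_t(x)-X_t(x')|.
\]
Applying Gr\"onwall's inequality backward in time and using \eqref{eq:intg}, we get $|x-x'|\leq C_M|X_t(x)-X_t(x')|$. We let $t\to T(x)$ and use the bound on the speed of $X_t(x')$ to obtain
\[
|x-x'|\leq C_M\big(|z(x)-z(x')|+|T(x)-T(x')|\big).
\]
Thus $G_M$ is a Lipschitz image of a subset of $Z\times[0,M]$. Since $\Hcal^{d-1}(Z)=0$, we have $\Hcal^d(Z\times[0,M])=0$, and therefore $|G_M|=0$.

\textit{Step 4: $\dist^e(E_1,E_2)\geq\epsilon$.} The time-one map $X_1$ sends $G_\infty:=\{x\in G'\,|\,T(x)=\infty\}$ injectively into itself, and $|G_\infty|\leq|E_1|<\infty$. From
\[
|G_\infty|\geq|X_1(G_\infty)|=\int_{G_\infty}J_1\dd x
\]
we infer that $J_1=1$ a.e.\ on $G_\infty$. As $g_2$ is continuous and nonnegative on $G$, it follows that $g_2=0$ a.e.\ on $G_\infty$, and hence a.e.\ on $G'$ by Step~3.

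Since $|Z|=0$, almost every $x\in E_1$ lies in $E_1^{(1)}\setminus S(E_2)$. By Step~1, such a point either belongs to $G'$ or satisfies $b(x)=0$. Moreover, $g_2=\Div b$ vanishes a.e.\ on the zero set of the smooth field $b$. We conclude that
\[
0=\int_{E_1}g_2\dd x=\int_{\R^d}k(z)\,|E_1\cap(E_2-z)|\dd z.
\]
The function $z\mapsto|E_1\cap(E_2-z)|$ is continuous, and by \ref{A1}, $k$ is positive on a dense open subset of $B_\epsilon$. So this function vanishes on $B_\epsilon$, which means that $\dist^e(E_1,E_2)\geq\epsilon$. If $\epsilon=\infty$, this is a contradiction and the proof is complete.

\textit{Step 5: $\dist^e(E_1,E_2)\geq2\epsilon$.} Let $\epsilon<\infty$. Then $Q$ is integrable and is positive exactly on $B_\epsilon$. The potentials $v_i:=Q*\1_{E_i}$ are therefore continuous and nonnegative, they vanish at infinity, and $\{v_i>0\}=N(E_i)$. By Step~4, the open set $O:=N(E_1)\cap N(E_2)$ meets neither $S(E_1)$ nor $S(E_2)$. On $O$, both potentials are smooth, with $\nabla v_1=a$ and $\nabla v_2=b$. By \eqref{eq:div} and \eqref{eq:parallel},
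\[
\Delta(v_1v_2)=v_1g_{E_2}+v_2g_{E_1}+2\,a\cdot b\geq0\qquad\text{on }O.
\]
The product $v_1v_2$ is positive in $O$ and vanishes on $\partial O$ and at infinity. By the maximum principle, $O$ is empty, which is the desired inequality.
\end{proof}

\begin{rem}
The hypothesis of Theorem~\ref{thm:main} holds in each of the following situations.
\begin{itemize}[itemsep=0pt]
\item[(i)] $\dist^e(E_1,E_2)>0$, with no further condition on the two sets.
\item[(ii)] $E_1$ is open, $E_1^c$ has positive upper density at $\Hcal^{d-1}$-a.e.\ point of $\partial E_1$, and $E_2$ is arbitrary. Indeed, $E_1^{(1)}\cap S(E_2)\subset E_1^{(1)}\cap\partial E_1$ in this case.
\end{itemize}
Case (ii) allows $E_1$ to be a Lipschitz domain, or a domain with fractal boundary such as the Koch snowflake, and the two sets may touch. In particular, it contains \cite[Theorem~4.15 and Proposition~4.17]{CDIS}.
\end{rem}

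\subsection{The decomposition theorem}

As in \cite[Definition~2.6]{CDIS}, two points of $E^{(1)}$ are called $2\epsilon$-connected if they are joined by a finite chain in $E^{(1)}$ whose steps are shorter than $2\epsilon$. The equivalence classes $E^i$, $i\in I$, are the $2\epsilon$-connected components of $E$. They are relatively open in $E^{(1)}$, have positive measure, and lie at mutual distance at least $2\epsilon$. In particular, $I$ is at most countable. If $\epsilon=\infty$, there is only one component.

\begin{thm}[Decomposition theorem for $\Per_\rho$]\label{thm:decomp}
Let $E$ be measurable with $0<|E|<\infty$ and $\Per_\rho(E)<\infty$, and assume that
\begin{equation}\label{eq:hypE}
\Hcal^{d-1}\big(E^{(1)}\setminus E^\circ\big)=0.
\end{equation}
\begin{itemize}[itemsep=0pt]
\item[(i)] A measurable partition $\{E_1,E_2\}$ of $E$ with $|E_1|,|E_2|>0$ satisfies \eqref{eq:additive} if and only if $\dist^e(E_1,E_2)\geq2\epsilon$.
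\item[(ii)] The $2\epsilon$-connected components $E^i$ are $\Per_\rho$-indecomposable, and $\Per_\rho(E)=\sum_{i\in I}\Per_\rho(E^i)$. Up to null sets, no other countable partition of $E$ into sets of positive measure has these two properties.
\end{itemize}
\end{thm}
\begin{proof}
(i) Sufficiency is \eqref{eq:far}. If \eqref{eq:additive} holds, then $\Per_\rho(E_1)$ and $\Per_\rho(E_2)$ are finite, and \eqref{eq:parallel} gives $|D_\rho\1_{E_1}|\leq|D_\rho\1_E|$ a.e. By \eqref{eq:div}, the right-hand side is locally bounded on $E^\circ$. Lemma~\ref{le:local}\,(ii) then shows that $E^\circ\cap S(E_1)\cap S(E_2)=\emptyset$. Hence $E_1^{(1)}\cap S(E_2)\subset E^{(1)}\setminus E^\circ$, and Theorem~\ref{thm:main} applies.

(ii) For $\epsilon=\infty$, the existence part is immediate from (i). For $\epsilon<\infty$, the sets $N(E^i)$ form a partition of $N(E)$, so \eqref{eq:far} yields $\Per_\rho(E)=\sum_i\Per_\rho(E^i)$. Each $E^i$ agrees a.e.\ with $E$ in a neighborhood of $\overline{E^i}$, and thus inherits \eqref{eq:hypE}. If $E^i$ were decomposable, (i) would split it into two parts at essential distance at least $2\epsilon$. Every point of $E^i$ lies in the essential closure of one of these parts, and no chain can pass from one closure to the other. This contradicts the definition of $E^i$.

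For uniqueness, let $\{F_j\}_j$ be a partition with the two properties and fix $j$. By subadditivity and lower semicontinuity, $\Per_\rho(E\setminus F_j)\leq\sum_{l\neq j}\Per_\rho(F_l)$. It follows that
\[
\Per_\rho(E)=\Per_\rho(F_j)+\Per_\rho(E\setminus F_j).
\]
By (i), either $E\setminus F_j$ is null or $\dist^e(F_j,E\setminus F_j)\geq2\epsilon$. In both cases, the chain argument shows that $F_j$ is a union of components, up to a null set. Since $F_j$ is indecomposable, \eqref{eq:far} shows that it is a single component.
\end{proof}

\begin{rem}\label{rem:open}
\leavevmode
\begin{itemize}
\item[(i)] Condition \eqref{eq:hypE} holds for every open set whose complement has positive upper density at $\Hcal^{d-1}$-a.e.\ boundary point. This includes the open sets of finite perimeter whose topological and reduced boundaries agree up to an $\Hcal^{d-1}$-null set.

\item[(ii)] For the fractional kernel, a set $E$ of finite measure with $D^\alpha\1_E\in L^1\cap L^2$ is indecomposable even without \eqref{eq:hypE}. Indeed, for an additive partition, \eqref{eq:parallel} gives $a,b\in L^2$. Plancherel's theorem and the double integral formula for the $H^\alpha$ inner product then yield
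\[
0\leq\int_{\R^d}a\cdot b\dd x=-c\int_{E_1}\int_{E_2}\frac{\mathrm dy\dd x}{|x-y|^{d+2\alpha}}<0,
\]
a contradiction. For $\alpha<\frac12$, this covers all sets of finite measure and finite classical perimeter.

\item[(iii)] We do not know whether the hypothesis \eqref{eq:hyp} can be dropped in general. By Theorem~\ref{thm:main}, in any counterexample of finite measure both $E_1^{(1)}\cap S(E_2)$ and $E_2^{(1)}\cap S(E_1)$ must have positive $\Hcal^{d-1}$-measure. In other words, each set would have to accumulate at many density points of the other.
\end{itemize}
\end{rem}

\end{document}
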